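\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\Poi}{\mathcal P_+^\uparrow}
\newcommand{\pPoi}{\mathcal P_+}
\newcommand{\rel}{|\!|}
\newcommand{\tU}{\widetilde U}

\title{An elementary proof of the Longo--Morinelli entropy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a local, Poincar\'e covariant net of real subspaces of a Hilbert space, with positive energy and the Bisognano--Wichmann property. Longo and Morinelli bounded the entropy of any vector, in any region, by a quantity determined by the anti-unitary representation of the proper Poincar\'e group attached to $H$. We give a short, self-contained proof. The entropy is written as an integral of suprema over the real subspace, which makes its monotonicity evident, and the anti-unitary representation is obtained from one analytic continuation. Second quantization, von Neumann algebras and the classification of Haag dual nets are not needed.
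\end{abstract}

\section{Introduction}

The entropy $S(\phi\rel H)$ of a vector $\phi$ in a complex Hilbert space $\HH$, relative to a closed real subspace $H$, was introduced in \cite{L19,CLR20}. It is defined by the modular data of $H$, and it equals Araki's relative entropy between a coherent state and the vacuum on the second quantization algebra of $H$ \cite{CLR20,BCD22}.

Consider a local net $O\mapsto H(O)\subset\HH$ on Minkowski spacetime, covariant under a positive energy representation $U$ of the Poincar\'e group, with the Bisognano--Wichmann property. The modular conjugations of the wedges extend $U$ to an anti-unitary representation $\tU$ of the proper Poincar\'e group. The main theorem of Longo and Morinelli \cite[Thm.~4.1]{LM} is the inequality
\begin{equation}\label{intro}
S_H(\phi\rel C)\le S_{\tU}(\phi\rel C)
\end{equation}
for all vectors $\phi$ and regions $C$. On the left is the entropy of $\phi$ relative to $H(C)$. On the right is the entropy relative to the subspace that modular localization \cite{BGL02} builds from $\tU$ alone.

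The derivation in \cite{LM} is brief, but it rests on three substantial inputs. The first is the monotonicity of $S(\phi\rel H)$ in $H$. This is usually obtained, also in the recent paper \cite{HLM26}, by passing to Fock space, identifying $S(\phi\rel H)$ with a relative entropy \cite[Thm.~4.5]{CLR20}, and invoking the monotonicity theorem for von Neumann algebras. The second is the existence of $\tU$, a PCT theorem, for which \cite{LM} refers to the arguments of \cite{BGL94,GL95}. The third is the correspondence between Haag dual nets and representations, based on \cite{BGL02,LMR16}.

Here we prove the first two directly and dispense with the third. Monotonicity is read off from the formula
\[
S(\phi\rel H)=\frac12\int_0^1\sup_{h,k\in H}\Big(4\Re(\phi,ik)-(1-t)\|h+ik\|^2-t\|h-ik\|^2\Big)\,dt\,,
\]
in which $H$ enters only as the range of the supremum. Its proof is a completion of the square. For the PCT theorem we continue analytically the commutation relation between the modular group and a single Poincar\'e generator. Apart from the polar decomposition of the Tomita operator, the analytic tools are the spectral theorem, Stone's theorem and the uniqueness of analytic continuation in one variable.

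Both arguments have antecedents. The formula above is modelled on the variational expressions for relative entropy of Pusz--Woronowicz and Kosaki \cite{PW78,K86}. We have not found this one-particle version in the literature; see \cite{CLL26} for a current account of the entropy operator. The idea of the analytic continuation comes from the Euler Element Theorem of Morinelli and Neeb \cite[Thm.~3.1]{MN24}, which treats general Lie groups by means of analytic vectors. In our case an eigenbasis for the adjoint action of the boosts is known beforehand, so one can work with one generator at a time and avoid analytic vectors. The final comparison of $H(O)$ with an intersection of wedge subspaces is the idea of \cite{LM}; see also the maximal nets of \cite{MN24}.

The proof of \eqref{intro} ends with Theorem \ref{main}. The remaining material concerns its sharpness and the meaning of the entropy for non-separating subspaces.

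\section{The entropy as a supremum}\label{S2}

Scalar products are linear in the second variable. A closed real subspace $H\subset\HH$ is \emph{cyclic} if $H+iH$ is dense, \emph{separating} if $H\cap iH=\{0\}$, and \emph{standard} if it is both. Its symplectic complement $H'=\{\psi:\Im(\psi,h)=0\ \forall h\in H\}$ is separating when $H$ is cyclic.

For standard $H$, the closed anti-linear operator $h+ik\mapsto h-ik$, $h,k\in H$, has polar decomposition $J\Delta^{1/2}$. Here $J$ is an anti-unitary involution, $J\Delta J=\Delta^{-1}$, and
\begin{equation}\label{fix}
D(\Delta^{1/2})=H+iH\,,\qquad H=\{\xi\in D(\Delta^{1/2}):J\Delta^{1/2}\xi=\xi\}\,;
\end{equation}
see \cite{L08}. For $\lambda>0$ put
\begin{equation}\label{AB}
A(\lambda)=\frac{\log\lambda}{\lambda-1}=\int_0^1\frac{dt}{1-t+t\lambda}\,,\qquad B(\lambda)=-\lambda^{1/2}A(\lambda)\,.
\end{equation}
Since $B(e^{2x})=-x/\sinh x$, the operator $B(\Delta)$ is bounded and commutes with $J$. The \emph{entropy} of $\phi\in\HH$ is the quadratic form of the entropy operator $A(\Delta)+JB(\Delta)$ \cite[Sect.~7.1]{LM}:
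\begin{equation}\label{def}
S(\phi\rel H)=(\phi,A(\Delta)\phi)+\Re(\phi,JB(\Delta)\phi)\,.
\end{equation}
The first term is a spectral integral with values in $[0,+\infty]$.

An arbitrary closed real subspace $H$ splits as
\begin{equation}\label{split}
\HH=\HH_0\oplus\HH_s\oplus\HH_\infty\,,\qquad H=\{0\}\oplus H_s\oplus\HH_\infty\,,
\end{equation}
where $\HH_0=(H+iH)^\perp$, $\HH_\infty=H\cap iH$, and $H_s$ is standard in $\HH_s$. One sets $S(\phi\rel H)=S(\phi_s\rel H_s)$ if $\phi_\infty=0$, and $S(\phi\rel H)=+\infty$ otherwise. The last clause is the one that agrees with Araki's relative entropy \cite[Thm.~2.13]{BCD22}. It is left out in \cite{LM}, and we show in Section \ref{S5} that \eqref{intro} needs it if all regions are to be allowed.

\begin{proposition}\label{var}
Let $H\subset\HH$ be a closed real subspace and $\phi\in\HH$. With
\[
F_t(h,k)=4\Re(\phi,ik)-(1-t)\|h+ik\|^2-t\|h-ik\|^2\,,\qquad 0<t<1\,,
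\]
we have
\begin{equation}\label{formula}
S(\phi\rel H)=\frac12\int_0^1\sup_{h,k\in H}F_t(h,k)\,dt\,.
\end{equation}
\end{proposition}

\begin{proof}
In terms of $\xi=h+ik$ and $\zeta=h-ik$,
\[
F_t=2\Re(\phi,\xi-\zeta)-(1-t)\|\xi\|^2-t\|\zeta\|^2\,.
\]
Suppose first that $H$ is standard. Then $\xi$ ranges over $D(\Delta^{1/2})$ and $\zeta=J\Delta^{1/2}\xi$. The operator $R_t=(1-t+t\Delta)^{-1/2}$ maps $\HH$ onto $D(\Delta^{1/2})$, and both $R_t$ and $\Delta^{1/2}R_t$ are bounded and selfadjoint. Substituting $\xi=R_t\eta$, $\eta\in\HH$, we get
\[
F_t=2\Re(w_t,\eta)-\|\eta\|^2\,,\qquad w_t=R_t\phi-\Delta^{1/2}R_tJ\phi\,.
\]
So the supremum is $\|w_t\|^2$. As $J\Delta^{1/2}R_tJ=R_{1-t}$,
\[
\|w_t\|^2=(\phi,R_t^2\phi)+(\phi,R_{1-t}^2\phi)-2\Re(\phi,\Delta^{1/2}R_t^2J\phi)\,.
\]
Integrate over $t$ and use \eqref{AB}. By Tonelli's theorem, each of the first two terms gives $(\phi,A(\Delta)\phi)$. By Fubini's theorem, which applies since $B$ is bounded, the third gives $2\Re(\phi,JB(\Delta)\phi)$. The total is twice \eqref{def}.

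In general, the supremum is the sum of the suprema for the three summands in \eqref{split}. The summand $\HH_0$ contributes $0$. On $\HH_\infty$ the vectors $\xi$ and $\zeta$ vary independently, so the contribution is $\big(\frac1{1-t}+\frac1t\big)\|\phi_\infty\|^2$. Its integral is $0$ if $\phi_\infty=0$ and $+\infty$ otherwise.
\end{proof}

The function $F_t$ does not depend on $H$. Therefore:

\begin{corollary}\label{mono}
If $H\subset K$ are closed real subspaces of $\HH$, then $S(\phi\rel H)\le S(\phi\rel K)$ for all $\phi\in\HH$.
\end{corollary}

\section{Nets and their anti-unitary symmetry}

Let $\OO$ be the set of open double cones in $\RR^{d+1}$, $d\ge2$. We write $\Poi$ for the connected Poincar\'e group, $\pPoi$ for the proper one, and $C'$ for the interior of the spacelike complement of $C$. A \emph{net} assigns to each $O\in\OO$ a closed real subspace $H(O)\subset\HH$, in such a way that:
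\begin{itemize}
\item $H(O_1)\subset H(O_2)$ if $O_1\subset O_2$ (\emph{isotony});
\item $H(O_1)\subset H(O_2)'$ if $O_1\subset O_2'$ (\emph{locality});
\item $U(g)H(O)=H(gO)$, for a strongly continuous, positive energy unitary representation $U$ of $\Poi$ (\emph{covariance});
\item for each $O$, the spaces $H(O+x)$, $x\in\RR^{d+1}$, span a dense subspace (\emph{non-degeneracy}).
\end{itemize}
For any $C\subset\RR^{d+1}$, $H(C)$ denotes the closed real span of the $H(O)$ with $O\subset C$. We include the classical proof of the Reeh--Schlieder property.

\begin{lemma}\label{RS}
$H(O)$ is cyclic for every $O\in\OO$.
\end{lemma}

\begin{proof}
Let $\psi\perp H(O)$. Take $O_1\in\OO$ with closure in $O$, and $h\in H(O_1)$. Then $f(x)=(\psi,U(x)h)$ vanishes near $x=0$. For timelike $a$, positivity of the energy makes $s\mapsto f(x+sa)$ the boundary value of a bounded analytic function on a half-plane. So, if $f$ vanishes on an open set $N$, it vanishes on $N+\RR a$. Letting $a$ run through a basis of timelike vectors, we get $f=0$. By non-degeneracy, $\psi=0$.
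\end{proof}

Let $W_0=\{x_1>|x_0|\}$. In the coordinates $(x_0+x_1,x_0-x_1,x_2,\dots,x_d)$ put
\[
D_\lambda=\operatorname{diag}(\lambda,\lambda^{-1},1,\dots,1)\,,\qquad \Lambda(s)=D_{e^s}\,,\qquad j=D_{-1}\,.
\]
Then $\pPoi=\Poi\rtimes\{1,j\}$. A \emph{wedge} $W=gW_0$, $g\in\Poi$, has boosts $\Lambda_W(s)=g\Lambda(s)g^{-1}$ and edge reflection $j_W=gjg^{-1}$. By Lemma \ref{RS} and locality, $H(W)$ is standard; let $J_W,\Delta_W$ be its modular data. From now on we assume that
\begin{equation}\label{BW}
\Delta_W^{-is}=U\big(\Lambda_W(2\pi s)\big)\,,\qquad s\in\RR\,,
\end{equation}
for every wedge $W$ (\emph{Bisognano--Wichmann property}). A representation of $\pPoi$ is called \emph{anti-unitary} if it is unitary on $\Poi$ and anti-unitary on the other component.

\begin{proposition}\label{PCT}
$U$ has a unique extension to an anti-unitary representation $\tU$ of $\pPoi$ such that $\tU(j_W)=J_W$ for every wedge $W$.
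\end{proposition}

\begin{proof}
Write $J,\Delta$ for the modular data of $H(W_0)$. It suffices to prove
\begin{equation}\label{JUJ}
JU(g)J=U(jgj)\,,\qquad g\in\Poi\,.
\end{equation}
Indeed, $\tU(gj)=U(g)J$ then defines the extension, and $J_{gW_0}=U(g)JU(g)^*=\tU(gjg^{-1})$ by covariance.

Let $(e_\mu)$ be the basis of $\RR^{d+1}$ in which $D_\lambda$ is diagonal. The translation generators $e_\mu$ and the Lorentz generators $e_\mu\wedge e_\nu$ span the Lie algebra of $\Poi$. Each such generator $X$ satisfies $\operatorname{Ad}(D_\lambda)X=\lambda^nX$ for some $n\in\{-1,0,1\}$. As $\Poi$ is connected, we need only check \eqref{JUJ} for $g=\exp uX$. Write $U(\exp uX)=e^{uG}$ and set $\widehat G=(-1)^nJGJ$. Both operators are skew-adjoint, and \eqref{JUJ} amounts to $e^{uG}=e^{u\widehat G}$.

We first claim that
\begin{equation}\label{claim}
\xi\in D(G)\,,\quad \xi,\,G\xi\in H(W_0)\quad\Longrightarrow\quad \xi\in D(\widehat G)\,,\quad \widehat G\xi=G\xi\,.
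\end{equation}
By \eqref{BW}, $\Delta^{-is}G\Delta^{is}=e^{2\pi ns}G$. Hence, for $\eta\in D(G)$ and real $s$,
\[
-(G\eta,\Delta^{is}\xi)=e^{2\pi ns}(\eta,\Delta^{is}G\xi)\,.
\]
Since $\xi,G\xi\in D(\Delta^{1/2})$, both sides extend continuously to the strip $-\frac12\le\Im s\le0$, analytically in its interior. They therefore agree at $s=-i/2$. As $\Delta^{1/2}=J$ on $H(W_0)$, this reads
\[
-(G\eta,J\xi)=(-1)^n(\eta,JG\xi)\,,\qquad\eta\in D(G)\,.
\]
Because $G^*=-G$, we obtain $J\xi\in D(G)$ and $GJ\xi=(-1)^nJG\xi$, which is \eqref{claim}.

Now choose $O\in\OO$ and $\varepsilon>0$ with $\exp(uX)O\subset W_0$ for $|u|<2\varepsilon$. Given $h\in H(O)$ and $0<\delta<\varepsilon$, put
\[
h_\delta=\frac1\delta\int_0^\delta e^{vG}h\,dv\,,\qquad\text{so that}\qquad Gh_\delta=\frac1\delta\big(e^{\delta G}h-h\big)\,.
\]
For $|u|<\varepsilon$, covariance shows that $\xi=e^{uG}h_\delta$ satisfies the hypothesis of \eqref{claim}. Thus
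\[
\frac d{du}\,e^{-u\widehat G}e^{uG}h_\delta=e^{-u\widehat G}(G-\widehat G)e^{uG}h_\delta=0\,,
\]
and $e^{uG}h_\delta=e^{u\widehat G}h_\delta$. Letting $\delta\to0$, we see that $e^{uG}$ and $e^{u\widehat G}$ agree on $H(O)$. By Lemma \ref{RS} they are equal for $|u|<\varepsilon$, hence for all $u$.
\end{proof}

This $\tU$ is the canonical extension of \cite{LM}. For $d=3$, the PCT operator defined there is the product of $J_{W_0}$ with the $\pi$-rotation around the $x_1$-axis, that is, the image under $\tU$ of $x\mapsto-x$.

\subsection{The net of a representation}

We recall the construction of \cite{BGL02}, which defines the right-hand side of \eqref{intro} in \cite[Thm.~3.6 and Sect.~4]{LM}. Let $V$ be an anti-unitary, positive energy representation of $\pPoi$. For a wedge $W$, define the positive operator $\delta_W$ by $\delta_W^{-is}=V(\Lambda_W(2\pi s))$, and set
\[
L_V(W)=\{\xi\in D(\delta_W^{1/2}):V(j_W)\delta_W^{1/2}\xi=\xi\}\,,\qquad
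K_V(O)=\bigcap_{W\supset O}L_V(W)\,.
\]
For $C\subset\RR^{d+1}$, let $K_V(C)$ be the closed real span of the $K_V(O)$ with $O\subset C$, and put
\[
S_V(\phi\rel C)=S\big(\phi\rel K_V(C)\big)\,.
\]
This definition involves no datum besides $V$, $\phi$ and $C$.

\section{The universal bound}

We write $S_H(\phi\rel C)=S(\phi\rel H(C))$.

\begin{theorem}[Longo--Morinelli]\label{main}
Let $H$ be a net on $\HH$ with the Bisognano--Wichmann property, and let $\tU$ be the anti-unitary representation given by Proposition \ref{PCT}. Then
\[
S_H(\phi\rel C)\le S_{\tU}(\phi\rel C)
\]
for all $\phi\in\HH$ and $C\subset\RR^{d+1}$. The right-hand side depends on $H$ only through $\tU$.
\end{theorem}

\begin{proof}
For $V=\tU$ we have $\delta_W=\Delta_W$ by \eqref{BW}, and $V(j_W)=J_W$ by Proposition \ref{PCT}. So $L_{\tU}(W)=H(W)$ by \eqref{fix}. As $H(O)\subset H(W)$ whenever $O\subset W$, we get $H(O)\subset K_{\tU}(O)$, and hence $H(C)\subset K_{\tU}(C)$. Corollary \ref{mono} gives the inequality.
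\end{proof}

Duality played no role in this proof. It can be recovered afterwards, and it shows that the bound is attained.

\begin{corollary}\label{sharp}
$K=K_{\tU}$ is a net with the Bisognano--Wichmann property and anti-unitary representation $\tU$. It coincides with the dual net: $K(O)=H(O')'$. In particular, $S_{\tU}(\phi\rel C)$ is the maximum of $S_H(\phi\rel C)$ over all nets $H$ with the given $\tU$.
\end{corollary}

\begin{proof}
We have $j_{W'}=j_W$ and $\Lambda_{W'}(s)=\Lambda_W(-s)$. So $H(W')$ has modular data $J_W,\Delta_W^{-1}$. These are the modular data of $H(W)'$ \cite{L08}, whence $H(W')=H(W)'$. Two spacelike separated double cones lie in a pair of opposite wedges $W,W'$ \cite{TW97}. Therefore $K$ is local, and $H(O')$ is the closed span of the $H(W')$ with $W\supset O$. Taking symplectic complements gives $H(O')'=K(O)$. Isotony and covariance of $K$ are clear, and non-degeneracy follows from $H(O)\subset K(O)$. Finally, $H(W)\subset K(W)\subset H(W)$, so the two nets have the same modular data for wedges.
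\end{proof}

Corollary \ref{mono} also gives the inequality in the M\"obius covariant analogue \cite[Thm.~5.1]{LM}, since locality yields $H(I)\subset H(\RR\smallsetminus I)'$ for a bounded interval $I$. The identification of the M\"obius representation of the dual net, and the computations for the $U(1)$-current in \cite{LM}, are separate results that we do not revisit.

\section{Non-separating subspaces}\label{S5}

This section is not used in the proof of Theorem \ref{main}. In \cite[Sect.~2]{LM}, the entropy for a general closed real subspace is taken to be $S(\phi_s\rel H_s)$, whatever $\phi_\infty$ is. Let $K=K_{\tU}$. If $\phi$ is orthogonal to $K(C)\cap iK(C)$, the two conventions agree on both sides of \eqref{intro}. This is the case for all $\phi$ when $C'\ne\emptyset$, because $K(C)$ is then separating by Corollary \ref{sharp} and Lemma \ref{RS}. For other regions the value $+\infty$ cannot be omitted, as the following example shows.

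Let $d=3$ and $\HH=L^2(V_+,d^4p)$, with $V_+$ the forward light cone, and let $U$ be the scalar representation. Let $H(O)$ be the closure of the space of Fourier transforms $\hat f|_{V_+}$, with $f\in C_0^\infty(O)$ real. This is the one-particle net of a generalized free field. It satisfies \eqref{BW}, as does every net for which $U$ is a direct integral of scalar representations \cite[Thm.~4.4]{M18}.

\begin{proposition}
For this net and $C=\{|x_0|<1/4\}$, we have $H(C)\neq\HH$ and $K(C)=\HH$.
\end{proposition}

\begin{proof}
The map $g\mapsto\hat g|_{V_+}$ identifies $\HH$ with the space of real $g\in L^2(\RR^4)$ whose Fourier transform vanishes outside $V_+\cup(-V_+)$. The real orthogonal complement of $H(C)$ consists of those $g$ that vanish on $C$.

Take a smooth real $v\neq0$ with $v(x_0+1)=-v(x_0)$ and $v=0$ on $(-\frac14,\frac14)$. Take a real Schwartz function $w\ne0$ with $\hat w$ supported in the unit ball. Then $g(x)=v(x_0)w(x)$ vanishes on $C$, and it is non-zero because $w$ is analytic. Its Fourier transform is supported in the unit balls around the points $((2m+1)\pi,\mathbf 0)$, $m\in\mathbb Z$, which lie in $V_+\cup(-V_+)$. So $H(C)\ne\HH$.

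Next, let $E_M$ be the spectral projection of the mass operator for $[0,M]$. It commutes with $\tU$, so it preserves each $L_{\tU}(W)$, and hence $K(C)$. If $g$ is real orthogonal to $K(C)$, so is $E_Mg$, and thus $E_Mg$ vanishes on $C$. For almost every fixed spatial momentum, the spatial Fourier transform of $E_Mg$ is entire in $x_0$, since the energy is then bounded. It vanishes on an interval, so $E_Mg=0$. Letting $M\to\infty$, we get $g=0$.
\end{proof}

Being cyclic and different from $\HH$, the subspace $H(C)$ has a non-zero standard component $H_s$. For $0\neq\phi\in iH_s$, the choice $h=0$, $k=-2i\phi$ in \eqref{formula} gives $S_H(\phi\rel C)\ge2\|\phi\|^2>0$, in either convention. On the other hand, $K(C)=\HH$ has zero standard component. Discarding $\phi_\infty$ would therefore give $S_{\tU}(\phi\rel C)=0$, and \eqref{intro} would fail. With the definition of Section \ref{S2}, it holds for every region.

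\end{document}
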